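\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Five random vertices suffice for the sharp $3$-universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-2em}

\begin{abstract}
Linial and Morgenstern proved that a large graph in which the densities of $3$-cliques and $3$-anticliques both stay below $\rho=0.159181...$ contains every $3$-vertex graph with positive density, and that $\rho$ is best possible. We give a short, self-contained proof. One inequality about five random vertices and the factorization of one cubic replace the removal lemma and the Lagrange multiplier analysis.
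\end{abstract}

\section{Introduction}

This note concerns the following property.

\begin{defn}
A graph $G$ is $l$-{\em universal} if each graph on $l$ vertices occurs in $G$ as an induced subgraph.
\end{defn}

According to the Erd\H{o}s--Hajnal conjecture~\cite{EH}, a graph whose cliques and anticliques are all {\em small} should be $l$-universal. Linial and Morgenstern~\cite{LM} asked what happens when the cliques and anticliques of a given order $k$ are {\em few}. Their main theorem gives a sharp answer for $k=l=3$, and our purpose is to prove it simply.

We follow their notation. For $0\le i\le 3$, let $P_i$ be the graph with three vertices and $i$ edges, so that $P_2$ is the path. Let $p_i(G)$ be the fraction of the $3$-element vertex sets of $G$ that induce $P_i$. The letter $\mathcal G$ stands for a sequence of graphs whose orders tend to infinity. We write $\overline{p_i}(\mathcal G)$ and $\underline{p_i}(\mathcal G)$ for the upper and lower limits of $p_i$ along $\mathcal G$, and $p_i(\mathcal G)$ for the limit when there is one. The sequence is $3$-{\em universal} if $\underline{p_i}(\mathcal G)>0$ for all four values of $i$.

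Goodman~\cite{goodman} showed that $p_0+p_3\ge\frac14-o(1)$. The theorem says that universality is forced as long as neither density is much above $\frac18$.

\begin{thm}[Linial and Morgenstern~\cite{LM}]\label{thm:main}
Let $\theta=0.427373...$ be the largest solution of
\begin{equation}\label{eq:theta}
\theta^3+\theta^2-\theta+\tfrac16=0,
\end{equation}
and put $\rho=6\theta^2(1-2\theta)=0.159181...$. If $\overline{p_0}(\mathcal G)<\rho$ and $\overline{p_3}(\mathcal G)<\rho$, then $\mathcal G$ is $3$-universal. On the other hand, some sequence has $p_0=p_3=\rho$ and $p_2=0$.
\end{thm}

The proof in~\cite{LM} uses the induced removal lemma~\cite{afks} to pass to disjoint unions of cliques. Further reductions bound the number of cliques and equalize $p_0$ and $p_3$. The resulting optimization problem is solved by Lagrange multipliers and a numerical examination of the families of critical points.

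Hefetz and Tyomkyn~\cite{HT} gave a short argument for the case $p_0=p_3=\frac18$, which does not yield the constant $\rho$. The full theorem can be deduced from deeper results on densities. One is Fisher's bound~\cite{fisher,GS} on the number of triangles in a graph of edge density between $\frac12$ and $\frac23$, later extended to all densities by Razborov~\cite{razborov}. Another is the description of all possible pairs $(p_1,p_3)$, which Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec~\cite{gghhkv} obtained using graph limits and flag algebras. The possible pairs $(p_0,p_3)$ were determined in~\cite{hlnps}.

The proof below uses none of these results. It works in the given graph and shows that every vertex of moderately large degree, together with four random vertices, spans an induced $P_2$ with probability bounded away from zero. No optimization is carried out.

Several ingredients have precedents. Identity~\eqref{eq:goodman} is Goodman's, and the extremal example is from~\cite{LM}. Treating the neighborhood of a random vertex as a clique, and charging the errors to induced copies of $P_2$, is familiar from the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN}. For a union of cliques, the cubic that appears in~\eqref{eq:key} is a normalized truncation of the dependence polynomial of the complement, the polynomial on which Fisher's proof is based. Our contribution is the direct proof of~\eqref{eq:key} for arbitrary graphs, and the observation that the theorem follows from it at once.

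Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:final} extends it to unequal bounds on $p_0$ and $p_3$ and raises two questions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the example. Take three disjoint cliques of relative sizes $\theta$, $\theta$ and $1-2\theta$. Then $p_2=0$, and in the limit $p_0=6\theta^2(1-2\theta)=\rho$ and
\[
p_3=2\theta^3+(1-2\theta)^3=\rho+6\left(\theta^3+\theta^2-\theta+\tfrac16\right)=\rho .
\]

For the main assertion it is convenient to sample with repetitions. Let $G$ have $n$ vertices, and regard every vertex as adjacent to itself. Random vertices are always uniform and independent. Let $q_i$ be the probability that exactly $i$ of the three pairs in a random triple $(x,y,z)$ are adjacent. We call the triple a {\em clique} if $i=3$ and an {\em anticlique} if $i=0$. A repetition has probability at most $3/n$, so $|q_i-p_i(G)|\le 3/n$. We may therefore fix $\delta>0$ such that every sufficiently large $G\in\mathcal G$ satisfies
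\begin{equation}\label{eq:hyp}
q_0,\,q_3\le\rho-\delta .
\end{equation}

Given a vertex $v$, let $A$ be the set of vertices adjacent to $v$, and let $B$ be the set of all other vertices. Put $a=|A|/n$ and $b=|B|/n=1-a$. Averaged over $v$, the product $ab$ is the probability that the first vertex of a random triple is adjacent to the second and not to the third. This happens for two of the six orderings of a triple with one or two adjacent pairs, and never for a clique or an anticlique. Hence
\begin{equation}\label{eq:goodman}
3\,\E_v[ab]=1-q_0-q_3 .
\end{equation}
Since $ab\le\frac14$, we get $q_0+q_3\ge\frac14$, and so $q_0,q_3\ge\frac14-\rho>0$. Complementing the graphs exchanges $p_0$ with $p_3$ and $p_1$ with $p_2$. Thus it only remains to bound $q_2$ from below.

Let $\epsilon(v)$ be the probability that $v$ and four random vertices contain an induced $P_2$. Five vertices form ten triples, so $\E_v[\epsilon(v)]\le 10q_2$.

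As $\rho<\frac16$, identity~\eqref{eq:goodman} also gives $\E_v[ab]>\frac{8}{36}$. Now $ab\le\frac{9}{36}$ always, and $ab<\frac{5}{36}$ when $a<\frac16$. So at least three quarters of the vertices have $a\ge\frac16>1-2\theta$. By Lemma~\ref{lem:main} below, each of them has $\epsilon(v)\ge\delta/2$. Therefore $10q_2\ge\frac34\cdot\frac\delta2$, and $q_2\ge\delta/30$. \qed

\begin{lem}\label{lem:main}
Every vertex $v$ of every graph satisfies
\begin{equation}\label{eq:key}
2a(a^3+b^3)\le b\,q_0+2a\,q_3+2\epsilon(v).
\end{equation}
Consequently, if \eqref{eq:hyp} holds and $a\ge1-2\theta$, then $\epsilon(v)\ge\delta/2$.
\end{lem}

\begin{proof}
Pick random vertices $u,x,y,z$ and consider the following events.
\begin{itemize}
\item $S$: $u\in A$, and $x,y,z$ are all in $A$ or all in $B$. Its probability is $a(a^3+b^3)$.
\item $T$: $u\in A$, and $(x,y,z)$ is a clique. Its probability is $a\,q_3$.
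\item $I_{xy}$: $u\in A$, $x,y,z\in B$, and $(u,x,y)$ is an anticlique. Its probability is at most $b\,q_0/3$. Indeed, $z$ contributes the factor $b$, and in an anticlique with exactly one vertex in $A$, that vertex is equally likely to be in each of the three positions. The events $I_{xz}$ and $I_{yz}$ are defined likewise.
\item $D$: some three of $v,u,x,y,z$ induce $P_2$. Its probability is $\epsilon(v)$.
\end{itemize}
Inequality~\eqref{eq:key} follows by taking expectations in
\[
2\cdot\one_S\le \one_{I_{xy}}+\one_{I_{xz}}+\one_{I_{yz}}+2\cdot\one_T+2\cdot\one_D .
\]
To check this, suppose that $S$ occurs and that $T$ and $D$ do not. Since $D$ fails, adjacency is an equivalence relation on $\{v,u,x,y,z\}$, and those of the five vertices that lie in $A$ form the class of $v$. Since $T$ fails, $x,y,z$ are not all in one class. Hence they lie in $B$, none of them is adjacent to $u$, and at least two of their three pairs are non-adjacent. So at least two of $I_{xy},I_{xz},I_{yz}$ occur, as required.

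For the second assertion, note that $a^3+b^3=1-3a+3a^2$ and $b+2a=1+a$. Thus \eqref{eq:key} and \eqref{eq:hyp} give
\begin{align*}
2\epsilon(v)-\delta&\ge 2a(1-3a+3a^2)-(1+a)\rho\\
&=6a^3-6a^2+(2-\rho)a-\rho\\
&=6(a-\theta)^2\bigl(a-(1-2\theta)\bigr)\ \ge\ 0 .
\end{align*}
In the last equality, the coefficients of $a^3$ and $a^2$ clearly agree, and the constant terms agree by the definition of $\rho$. The coefficients of $a$ are $2-\rho$ and $12\theta-18\theta^2$. Their difference is $12(\theta^3+\theta^2-\theta+\frac16)$, which is zero by~\eqref{eq:theta}.
\end{proof}

\begin{rem}
The factorization has a simple explanation. In a disjoint union of three cliques, \eqref{eq:key} is an equality at every vertex, with $\epsilon(v)=0$. So the relative sizes of the cliques in the extremal example have to be roots of the cubic.
\end{rem}

\section{Further directions and discussion}\label{sec:final}

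The argument leaves two natural questions unanswered.
\begin{enumerate}
\item For $\frac18<t<\rho$, how small can $p_2$ be when $p_0,p_3\le t$? Our proof gives $p_2\ge(\rho-t)/30$ in the limit. A linear bound with a better constant follows from~\cite{gghhkv}, and at $t=\frac18$ the answer is $\frac38$ by~\cite{HT}.
\item The bound on $p_3$ in the next proposition ranges over $(\frac19,\frac14)$. Is there an equally short argument below $\frac19$, where a union of cliques must have more than three components?
\end{enumerate}

Equation~\eqref{eq:theta} serves only to make the bounds on $p_0$ and $p_3$ equal. Without it, the same proof gives a one-parameter family of statements. These too can be derived from~\cite{gghhkv}.

\begin{prop}\label{prop:asym}
Let $\frac13<\sigma<\frac12$, and put $\gamma=1-2\sigma$, $r_0=6\sigma^2\gamma$ and $r_3=2\sigma^3+\gamma^3$. If $\overline{p_0}(\mathcal G)<r_0$ and $\overline{p_3}(\mathcal G)<r_3$, then $\underline{p_2}(\mathcal G)>0$. Three disjoint cliques of relative sizes $\sigma,\sigma,\gamma$ have $p_0=r_0$, $p_3=r_3$ and $p_2=0$ in the limit.
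\end{prop}

\begin{proof}
The claim about the example is immediate. Fix $\delta>0$ such that $q_0\le r_0-\delta$ and $q_3\le r_3-\delta$ for all sufficiently large $G\in\mathcal G$. Since $2+r_0-2r_3=12\sigma-18\sigma^2$, inequality~\eqref{eq:key} gives
\[
2\epsilon(v)-\delta\ge 2a(a^3+b^3)-b\,r_0-2a\,r_3=6(a-\sigma)^2(a-\gamma).
\]
So $\epsilon(v)\ge\delta/2$ whenever $a\ge\gamma$. By~\eqref{eq:goodman},
\[
\E_v[ab]\ge\frac{1-r_0-r_3}{3}=2\sigma^2(1-\sigma)+\gamma^2(1-\gamma)=\gamma(1-\gamma)+c,
\]
where $c=2\sigma\bigl(\sigma(1-\sigma)-\gamma(1-\gamma)\bigr)$ is positive because $\gamma<\sigma<\frac12$. We have $ab\le\gamma(1-\gamma)$ when $a<\gamma$, and $ab\le1$ always. Hence the fraction of vertices with $a\ge\gamma$ is at least $c$, and $10q_2\ge c\delta/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACN}
N.~Ailon, M.~Charikar and A.~Newman, \emph{Aggregating inconsistent information: ranking and clustering}, J. ACM \textbf{55} (2008), Article 23.

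\bibitem{afks}
N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy, \emph{Efficient testing of large graphs}, Combinatorica \textbf{20} (2000), 451--476.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.

\bibitem{fisher}
D.~C. Fisher, \emph{Lower bounds on the number of triangles in a graph}, J. Graph Theory \textbf{13} (1989), 505--512.

\bibitem{gghhkv}
R.~Glebov, A.~Grzesik, P.~Hu, T.~Hubai, D.~Kr\'al' and J.~Volec, \emph{Densities of $3$-vertex graphs}, arXiv:1610.02446.

\bibitem{GS}
M.~Goldwurm and M.~Santini, \emph{Clique polynomials have a unique root of smallest modulus}, Inform. Process. Lett. \textbf{75} (2000), 127--132.

\bibitem{goodman}
A.~W. Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

\bibitem{HT}
D.~Hefetz and M.~Tyomkyn, \emph{Universality of graphs with few triangles and anti-triangles}, Combin. Probab. Comput. \textbf{25} (2016), no.~4; arXiv:1401.5735.

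\bibitem{hlnps}
H.~Huang, N.~Linial, H.~Naves, Y.~Peled and B.~Sudakov, \emph{On the $3$-local profiles of graphs}, J. Graph Theory \textbf{76} (2014), 236--248.

\bibitem{LM}
N.~Linial and A.~Morgenstern, \emph{Graphs with few $3$-cliques and $3$-anticliques are $3$-universal}, arXiv:1306.2020.

\bibitem{razborov}
A.~A. Razborov, \emph{On the minimal density of triangles in graphs}, Combin. Probab. Comput. \textbf{17} (2008), 603--618.

\end{thebibliography}

\end{document}
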